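\documentclass[reprint,amsmath,amssymb,aps,pra,floatfix]{revtex4-2}

\begin{document}

\title{Lower bounds on nuclear spin coherence times for molecules trapped in solid parahydrogen}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We derive lower bounds on the ensemble transverse relaxation time ($T_2^*$) and spin-echo coherence time ($T_2$) of nuclei in matrix-isolated molecules. For the coherence between the two stretched spin states of any molecule we prove an exact sum rule. The loss of coherence, integrated over the magnetic field, is fixed by the mean square of the spin--host coupling, to all orders and for any quantum dynamics of the host. For hosts that move by thermal hopping we prove a bound at every field, which also covers the central proton line of HD. For HD in parahydrogen at 1.4~T, with the residual alignment of at most $2\times10^{-4}$ that the measured spectrum suggests, slow lattice motion allows this line a decay time of at least 300~s. This is a thousand times the measured $T_2$, which had been attributed to the matrix. Fast lattice motion adds a rate of at most $2.4/T_1$, and the remaining effect of a pure matrix, magnetic shielding, can be suppressed by lowering the field.
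\end{abstract}

\maketitle

\section{Introduction}

Polar molecules amplify the signatures of time-reversal violation, and a cryogenic matrix can hold far more of them than a beam or a trap \cite{kozlov,vutha}. The value of a matrix for nuclear-spin experiments depends on how long the spins precess coherently in it.

Solid parahydrogen is a natural candidate, because its molecules have no magnetic moment and small dopants rotate in it almost freely. Early NMR studies of HD in this solid used samples with substantial orthohydrogen fractions $X$ \cite{delrieu,washburn}. Rollings and Weinstein recently reached $X=10^{-6}$ \cite{RW}. They measured proton $T_2^*$ times up to about 0.02~s, and found that $T_2$ stops improving at about 0.3~s. They attributed this plateau to the matrix itself and left its mechanism open. We know of no later explanation or longer measurement. If the plateau were intrinsic, no further purification would help.

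Several ingredients for examining it are known. The coherence between the two stretched states of a spin system is insensitive, at first order, to dipolar and quadrupolar couplings \cite{weitekamp}. In second-order relaxation theory \cite{bpp,abragam}, the integral of a relaxation rate over the field gives the mean square of the coupling \cite{halle98}. Exact identities of a similar kind hold for a two-level system in a prescribed classical field \cite{zs,epstein}, and analytic continuation gives exact amplitudes for an extreme level in multilevel Landau--Zener problems \cite{shytov}. None of these bounds a coherence time in a quantum solid whose slow dynamics is unknown.

Here, we prove two such bounds and apply them to HD. They show that the 0.3~s plateau is not a limit set by lattice motion, unless the molecules are far more strongly aligned than the available data indicate. The work is theoretical and contains no new measurement.

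\section{Model}

We set $\hbar=1$ and use the standard two-step description of spin relaxation \cite{halle81}. Fast motions (molecular rotation and phonons, with correlation times far below the Larmor period) are averaged over. The relaxation they cause is treated in Sec.~\ref{sec:T1}. All other motion, including static disorder, belongs to the ``host''. The Hamiltonian of the host and one molecule is
\begin{equation}
H=H_0+BZ+W,\qquad Z=-\sum_k\gamma_k I_{k,z}.
\label{eq:H}
\end{equation}
Here $H_0$ acts on the host and does not depend on the field $B$. The bounded operator $W$ contains the scalar, dipolar and quadrupolar couplings within the molecule. It is bilinear in the spins, with coefficients that are host operators. There is no spin-rotation term, because time-reversal symmetry makes the rotational angular momentum average to zero. Local magnetic fields are added in Sec.~\ref{sec:times}.

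Let $Z|j\rangle=z_j|j\rangle$ and $W_{jk}=\langle j|W|k\rangle$. We call two states $a,b$ a \emph{protected pair} if $z_a$ and $z_b$ are nondegenerate and $W_{aa}=W_{bb}$. The stretched states, with the lowest and highest $z_j$, form a protected pair in every molecule whose $\gamma_k$ are nonzero. They differ by reversal of all spins, which leaves a bilinear expectation value unchanged. A symmetry-violating term $\delta\,I_{k,z}$ shifts their splitting by $2I_k\delta$, the largest possible amount.

For a host initially in the state $\rho$, the normalized free induction signal is
\begin{equation}
C(B,t)=e^{iB(z_b-z_a)t}\,
\mathrm{Tr}\big[\rho\,U_{aa}^\dagger U_{bb}\big],
\label{eq:C}
\end{equation}
where $U_{jj}=\langle j|e^{-iHt}|j\rangle$. It equals 1 when $W=0$.

For HD, with proton spin $\mathbf I$ and deuteron spin $\mathbf S$,
\begin{equation}
W=2\pi J\,\mathbf I\cdot\mathbf S-D\,T[\mathbf I,\mathbf S]+\tfrac14\chi\,T[\mathbf S,\mathbf S].
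\end{equation}
Here $T[\mathbf I,\mathbf S]=2\sum_{\alpha\beta}\mathcal Q_{\alpha\beta}I_\alpha S_\beta$, and the residual alignment $\mathcal Q$ is the fast average of $(3\mathbf{nn}-1)/2$ for the molecular axis $\mathbf n$. In spherical components,
\begin{align}
T[\mathbf I,\mathbf S]={}&2Q_0\big[I_zS_z-\tfrac14(I_+S_-+I_-S_+)\big]\nonumber\\
&+\sqrt{\tfrac32}\,\big[Q_1(I_zS_-+I_-S_z)\nonumber\\
&\qquad\quad+Q_2I_-S_-+\mathrm{h.c.}\big].
\label{eq:T}
\end{align}
We measure the alignment by
\begin{equation}
\tfrac23\mathrm{Tr}\,\mathcal Q^2=Q_0^2+\sum_{m=1,2}\big(Q_m^\dagger Q_m+Q_mQ_m^\dagger\big),
\label{eq:align}
\end{equation}
which is 1 for a fixed axis and 0 for a free rotor in its ground state.

The molecular-beam constants \cite{quinn,komasa} give $D/2\pi=\frac52d_1=44.40$~kHz and $\chi/2\pi=-10d_2=224.5$~kHz. We allow any $|J|\le50$~Hz. The gyromagnetic ratios are $\gamma_p=2.675\times10^8$ and $\gamma_d=4.107\times10^7$~s$^{-1}$T$^{-1}$.

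In the basis $|m_I,m_S\rangle$, the stretched pair is $|{\uparrow},+1\rangle$, $|{\downarrow},-1\rangle$. The central line of the proton triplet, $|{\uparrow},0\rangle$, $|{\downarrow},0\rangle$, is also protected, since both diagonal elements are $-\chi Q_0/2$. The outer lines are not: they are displaced by $\pm(J-DQ_0/\pi)$. Table~\ref{tab:W} lists the off-diagonal elements that follow from Eq.~(\ref{eq:T}).

\begin{table}[ht]
\caption{\label{tab:W}Nonzero couplings out of the protected states of HD. Reversing all spins gives the same entries with $Q_m\to Q_m^\dagger$.}
\begin{ruledtabular}
\begin{tabular}{llll}
$j$ & $c$ & $|W_{cj}|^2$ & $|z_c-z_j|$\\ \hline
${\uparrow},+1$ & ${\uparrow},0$ & $\frac3{16}(\chi-2D)^2|Q_1|^2$ & $\gamma_d$\\
 & ${\uparrow},-1$ & $\frac38\chi^2|Q_2|^2$ & $2\gamma_d$\\
 & ${\downarrow},+1$ & $\frac32D^2|Q_1|^2$ & $\gamma_p$\\
 & ${\downarrow},0$ & $3D^2|Q_2|^2$ & $\gamma_p+\gamma_d$\\
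${\uparrow},0$ & ${\uparrow},\pm1$ & $\frac3{16}(\chi\mp2D)^2|Q_1|^2$ & $\gamma_d$\\
 & ${\downarrow},+1$ & $\frac12(2\pi J+DQ_0)^2$ & $\gamma_p-\gamma_d$\\
 & ${\downarrow},-1$ & $3D^2|Q_2|^2$ & $\gamma_p+\gamma_d$
\end{tabular}
\end{ruledtabular}
\end{table}

\section{Bounds}

\subsection{$T_2^*$}

We first assume nothing about how the host moves. It may be anharmonic, disordered or out of equilibrium, and its molecules may tunnel.

Let $a$ and $b$ be the stretched states, with $z_a<z_b$. Put $K=H_0+W_{aa}$, and define
\begin{equation}
M=\sum_{j=a,b}\sum_{c\ne j}\frac{\langle W_{cj}^\dagger W_{cj}\rangle}{|z_c-z_j|}.
\label{eq:M}
\end{equation}
The brackets denote the expectation in $e^{-iKs}\rho e^{iKs}$, averaged over $0\le s\le t$. For a stationary host this is the ordinary mean square.

\medskip
\noindent\textbf{Theorem 1.} \emph{For any self-adjoint $H_0$, any host state and every $t>0$,}
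\begin{equation}
\int_{-\infty}^{\infty}\big[1-\mathrm{Re}\,C(B,t)\big]\,dB=\pi Mt .
\label{eq:sum}
\end{equation}

\noindent\emph{Proof.} We continue $C$ to complex fields, where the Zeeman term damps every state except the one being followed.

Purify $\rho$ to a unit vector $\psi$. Let $V=W-W_{aa}$, so that $V_{aa}=V_{bb}=0$, and let $V(s)=e^{iKs}Ve^{-iKs}$. The operators $\Delta_a=Z-z_a$ and $\Delta_b=z_b-Z$ are nonnegative, and $\Delta_j$ vanishes only on $|j\rangle$. For complex $\zeta$, solve
\begin{align}
\dot\phi_a&=-i[V(s)+\bar\zeta\Delta_a]\phi_a,\nonumber\\
\dot\phi_b&=-i[V(s)-\zeta\Delta_b]\phi_b,
\end{align}
with $\phi_j(0)=|j\rangle\psi$. Write $\phi_j=|j\rangle u_j+v_j$, where $\langle j|v_j=0$, and set $F(\zeta)=\langle u_a(t),u_b(t)\rangle$.

For real $\zeta=B$ we have $u_j(t)=e^{iKt}e^{iBz_jt}U_{jj}\psi$, so $F(B)=C(B,t)$. The Dyson series shows that $u_b$ is entire in $\zeta$ and $u_a$ is entire in $\bar\zeta$. Hence $F$ is entire. For both $j$,
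\begin{equation}
\frac{d}{ds}\|\phi_j\|^2=-2\,\mathrm{Im}\,\zeta\,\langle\phi_j,\Delta_j\phi_j\rangle ,
\end{equation}
so $\|\phi_j\|\le1$ and $|F|\le1$ in the closed upper half-plane. There $1-\mathrm{Re}\,F$ is bounded, nonnegative and harmonic. Poisson's formula gives, for $\eta>0$,
\begin{equation}
\eta\,[1-\mathrm{Re}\,F(i\eta)]=\frac1\pi\int\frac{\eta^2\,[1-\mathrm{Re}\,C(B,t)]}{B^2+\eta^2}\,dB .
\label{eq:poisson}
\end{equation}

It remains to find the limit of the left side as $\eta\to\infty$. At $\zeta=i\eta$, with $\Pi_j=1-|j\rangle\langle j|$,
\begin{align}
\dot u_j&=-i\langle j|V(s)\,v_j,\label{eq:u}\\
v_j(s)&=-i\int_0^s e^{-\eta\Delta_j(s-r)}\,\Pi_jV(r)\phi_j(r)\,dr .\label{eq:v}
\end{align}
Let $g$ be the smallest nonzero eigenvalue of $\Delta_j$. These equations give $\|v_j\|\le\|V\|/(\eta g)$ and $\|u_j-\psi\|\le t\|V\|^2/(\eta g)$. Thus $\phi_j\to|j\rangle\psi$ uniformly on $[0,t]$.

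The vector $V(r)|j\rangle\psi$ is continuous in $r$ and lies in the range of $\Pi_j$. Equation~(\ref{eq:v}) therefore gives $\eta v_j(s)\to-i\Delta_j^{-1}V(s)|j\rangle\psi$ for each $s>0$, and $\eta v_j$ stays bounded. Dominated convergence in Eq.~(\ref{eq:u}) yields
\begin{equation}
\eta\,[\psi-u_j(t)]\to\int_0^t\langle j|V(s)\Delta_j^{-1}V(s)|j\rangle\,\psi\,ds .
\end{equation}
Inserting this in $F=\langle u_a,u_b\rangle$ gives $\eta[1-F(i\eta)]\to Mt$. Monotone convergence on the right side of Eq.~(\ref{eq:poisson}) completes the proof. $\square$

\medskip
Equation~(\ref{eq:sum}) has no higher-order corrections, even when $\|W\|t\gg1$. It counts spin flips and inhomogeneous frequency shifts together.

The integrand is nonnegative. In any range of fields of width $\Delta B$, the mean loss $1-\mathrm{Re}\,C$ is therefore at most $t/\tau_{\rm av}$, where
\begin{equation}
\tau_{\rm av}=\frac{\Delta B}{\pi M}.
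\end{equation}
By Markov's inequality, $\mathrm{Re}\,C\ge\frac12$ at all but a fraction $2t/\tau_{\rm av}$ of those fields. Some exceptions must be allowed, since a two-level defect can be resonant with a Zeeman transition.

For HD, suppose that the mean of Eq.~(\ref{eq:align}) is at most $\sigma^2$. Table~\ref{tab:W} gives $M\le\sigma^2\max(m_1,m_2)$, with
\begin{align}
m_1&=\frac{3(\chi-2D)^2}{16\gamma_d}+\frac{3D^2}{2\gamma_p}=3.76\times10^3~\mathrm{T/s},\nonumber\\
m_2&=\frac{3\chi^2}{16\gamma_d}+\frac{3D^2}{\gamma_p+\gamma_d}=9.84\times10^3~\mathrm{T/s}.
\end{align}
Hence
\begin{equation}
\pi M\le3.1\times10^4\,\sigma^2~\mathrm{T/s}.
\label{eq:MHD}
\end{equation}

\subsection{$T_2$}

The echoes of Ref.~\cite{RW} were measured on the proton lines near a single field. To address them we need a bound that has no exceptional fields and includes the central line.

We obtain one for hosts whose configuration $q$ is a stationary Markov process with detailed balance. This class includes hopping of the dopant, diffusion of vacancies, motion of stacking faults, incoherent tunneling and frozen disorder. The rates and their distribution are arbitrary.

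Let $w$ be the supremum over $q$ of the difference between the largest and smallest eigenvalues of $W(q)$. Define
\begin{equation}
\kappa^2=\sum_{j=a,b}\sum_{c\ne j}\frac{\langle|W_{cj}|^2\rangle}{(z_c-z_j)^2},
\label{eq:kappa}
\end{equation}
where the brackets now denote the equilibrium average over $q$. We allow $N\ge0$ instantaneous pulses that exchange $a$ and $b$, and normalize $C$ to its value for $W=0$.

\medskip
\noindent\textbf{Theorem 2.} \emph{For any such host, any protected pair, and every $B>0$ and $t>0$,}
\begin{equation}
|C-1|\le\frac{2(N+1)\kappa}{B}+\frac{t}{\tau},\qquad \tau=\frac{B}{w\kappa}.
\label{eq:markov}
\end{equation}

\noindent\emph{Proof.} We use the perturbed-test-function method of averaging theory \cite{psv}. Let $x(q,t)$ be the mean spin density operator conditioned on the present configuration, with norm $\|x\|^2=\langle\mathrm{Tr}\,x^\dagger x\rangle$. In the frame of the $ab$ coherence it obeys the stochastic Liouville equation \cite{kubo}
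\begin{align}
\dot x&=Gx=G_0x-i[W,x],\nonumber\\
G_0x&=\mathcal Lx-iB[Z,x]+iB(z_b-z_a)x .
\end{align}
By detailed balance, the generator $\mathcal L$ of the host is self-adjoint and nonpositive. The other terms are anti-Hermitian, so $e^{tG}$ is a contraction. The initial operator $O=|b\rangle\langle a|$ has unit norm and satisfies $G_0O=0$. Without pulses, $C$ is the inner product of $O$ with $e^{tG}O$.

Because $W_{aa}=W_{bb}$,
\begin{equation}
[W,O]=\sum_{c\ne b}W_{cb}|c\rangle\langle a|-\sum_{c\ne a}W_{ac}|b\rangle\langle c| .
\end{equation}
These terms are mutually orthogonal. On each, $G_0$ acts as $\mathcal L+i\omega$, with $|\omega|=B|z_c-z_b|$ in the first sum and $|\omega|=B|z_c-z_a|$ in the second. As $\mathcal L$ is self-adjoint, $\|(\mathcal L+i\omega)^{-1}\|\le1/|\omega|$. The equation $G_0\xi=i[W,O]$ therefore has a solution with $\|\xi\|\le\kappa/B$.

For this $\xi$ we have $G(O+\xi)=-i[W,\xi]$, whose norm is at most $w\|\xi\|$. Integrating with the contraction $e^{sG}$ shows that $O+\xi$ moves by at most $wt\|\xi\|$ in time $t$. Thus
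\begin{equation}
\|e^{tG}O-O\|\le(2+wt)\,\kappa/B .
\end{equation}

The same estimate holds with $a$ and $b$ exchanged. Each pulse preserves the norm and exchanges $O$ with $O^\dagger$ up to a phase. The errors of the $N+1$ intervals therefore add, which gives Eq.~(\ref{eq:markov}). $\square$

\medskip
For HD, suppose that Eq.~(\ref{eq:align}) is at most $\sigma^2$ in every configuration. Exceptional configurations can be allowed: if a molecule meets one during the run with probability $p$, the bound increases by at most $2p$.

The eigenvalues $\lambda_i$ of $\mathcal Q$ sum to zero and obey $\sum_i\lambda_i^2\le\frac32\sigma^2$. It follows that $\sum_i|\lambda_i|\le2\sigma$ and $\lambda_{\max}-\lambda_{\min}\le\sqrt3\,\sigma$. In the principal axes, $T[\mathbf S,\mathbf S]$ has eigenvalues $-2\lambda_i$, and $\|T[\mathbf I,\mathbf S]\|\le\sum_i|\lambda_i|$. The eigenvalues of $\mathbf I\cdot\mathbf S$ are $\frac12$ and $-1$. Hence
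\begin{align}
w&\le3\pi|J|+\big(4D+\tfrac{\sqrt3}2\chi\big)\sigma\nonumber\\
&\le(472+2.34\times10^6\,\sigma)~\mathrm s^{-1}.
\label{eq:w}
\end{align}

In Eq.~(\ref{eq:kappa}), the $Q_2$ terms have the larger coefficient for the stretched pair, and the $Q_1$ terms for the central line. Table~\ref{tab:W} gives
\begin{align}
\kappa_{\rm str}^2&\le\left[\frac{3\chi^2}{32\gamma_d^2}+\frac{3D^2}{(\gamma_p+\gamma_d)^2}\right]\sigma^2,\label{eq:ks}\\
\kappa_{\rm cen}^2&\le\frac{3(\chi^2+4D^2)}{8\gamma_d^2}\,\sigma^2+\frac{(2\pi|J|+D\sigma)^2}{(\gamma_p-\gamma_d)^2}.\label{eq:kc}
\end{align}
For $\sigma=2\times10^{-4}$ these give $w\le940$~s$^{-1}$, $\kappa_{\rm str}\le2.14~\mu$T and $\kappa_{\rm cen}\le4.83~\mu$T. At 1.4~T the constant term of Eq.~(\ref{eq:markov}) is then below $2\times10^{-5}$ for a single echo. The time $\tau$ thus bounds the inverse decay rate, and the $1/e$ time is at least $0.63\,\tau$.

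\subsection{Coherence times}
\label{sec:times}

The only property of the host that enters these bounds is $\sigma$. It is an input that we estimate and do not prove. Three estimates are available.

First, Ref.~\cite{RW} reports a triplet splitting of $47.2\pm1.1$~Hz, against 43.1~Hz for the free molecule. Since $D/\pi=88.8$~kHz, assigning the whole difference to alignment gives $|Q_0|\approx5\times10^{-5}$.

Second, $T_2^*=0.02$~s corresponds to a half-width of 8~Hz. Assigning all of it to a spread of $Q_0$ in an isotropic powder, where $\langle Q_0^2\rangle=\sigma^2/5$, gives $\sigma\approx2\times10^{-4}$. This estimate is blind to motionally narrowed fluctuations.

Third, a crystal field that splits the first excited rotational level by $\Delta_c$ aligns the ground state by $\Delta_c/(9B_{\rm rot})$ \cite{freiman}. For isolated orthohydrogen, $\Delta_c$ is of order 10 to 30~mK \cite{schweizer}. The same field acting on HD, with $B_{\rm rot}=64$~K, gives $\sigma\approx(2\text{--}5)\times10^{-5}$.

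We adopt the largest estimate, $2\times10^{-4}$. Table~\ref{tab:times} shows the resulting times and their dependence on this choice. For slow lattice motion to reduce the central line to $1/e$ in 0.3~s, Eqs.~(\ref{eq:markov}), (\ref{eq:w}) and (\ref{eq:kc}) require $\sigma>7\times10^{-3}$. That corresponds to a dipolar coupling above 600~Hz and a crystal-field splitting of 4~K.

\begin{table}[ht]
\caption{\label{tab:times}Lower bounds, in seconds, on the decay times that slow lattice motion allows for HD. The times $\tau$ are for $B=1.4$~T, and $\tau_{\rm av}$ is for $\Delta B=1$~T. The measured $T_2$ is about 0.3~s \cite{RW}.}
\begin{ruledtabular}
\begin{tabular}{lccc}
$\sigma$ & central, $\tau$ & stretched, $\tau$ & stretched, $\tau_{\rm av}$\\ \hline
$5\times10^{-5}$ & 1200 & 4400 & 12\,000\\
$2\times10^{-4}$ & 300 & 690 & 800\\
$1\times10^{-3}$ & 21 & 46 & 32
\end{tabular}
\end{ruledtabular}
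\end{table}

A pure matrix also shields the nuclei, through its diamagnetism and through the shielding anisotropy of the aligned molecule. Suppose the resulting field at each nucleus departs from its mean by at most $\epsilon B$, with any time dependence. This adds a Hamiltonian whose eigenvalues span at most $\gamma_\Sigma\epsilon B$, where $\gamma_\Sigma=\gamma_p+2\gamma_d$. By Duhamel's formula it changes $C$ by at most $\gamma_\Sigma\epsilon Bt$. The total rate in Theorem~2 is then at most
\begin{equation}
\frac{w\kappa}{B}+\gamma_\Sigma\epsilon B .
\end{equation}
The best field and the corresponding time are
\begin{equation}
B_*=\sqrt{\frac{w\kappa}{\gamma_\Sigma\epsilon}},\qquad
\tau_*=\frac{1}{2\sqrt{w\kappa\gamma_\Sigma\epsilon}} .
\label{eq:best}
\end{equation}

We do not know $\epsilon$ for these samples. For the stretched pair with $\sigma=2\times10^{-4}$, the value $\epsilon=10^{-9}$ gives $\tau_*=18$~s at 76~mT. The value $\epsilon=10^{-8}$, which would suffice to cause the plateau if it fluctuated slowly, gives 5.9~s at 24~mT. Even $\epsilon=2.2\times10^{-6}$, the entire volume susceptibility of the solid, leaves 0.4~s at 1.6~mT. These bounds need no refocusing pulses, so they should be compared with the measured $T_2^*$ of 0.02~s.

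Magnetic impurities lie outside Eq.~(\ref{eq:H}). For static moments $\mu_i$ at density $n_i$, the standard dilute-spin formula \cite{abragam} gives a rate $(8\pi^2/9\sqrt3)(\mu_0/4\pi)\gamma_\Sigma n_i\langle|\mu_{i,z}|\rangle$ for the stretched pair. The nuclear moments of orthohydrogen and of HD each contribute about $9\times10^4$~s$^{-1}$ times their fraction. With both fractions at $10^{-6}$, this estimate gives $T_2^*\approx6$~s.

\subsection{$T_1$}
\label{sec:T1}

The fast motions lie in the extreme-narrowing regime, where Redfield theory applies \cite{abragam}. This lets us compare their effect on the protected pairs with their effect on the proton $T_1$.

Let $j_2$ be the powder-averaged spectral density of each $Q_m$. The fluctuating rotational angular momentum $\mathbf R$ also couples to the spins, through $-(c_p\mathbf I+c_d\mathbf S)\cdot\mathbf R$, with $c_d/c_p=0.153$ \cite{quinn}. Let $j_1$ be the spectral density of each Cartesian component of $\mathbf R$. Each transition rate is a squared matrix element times $j_2$ or $j_1$. Averaging the proton-flip rates over the deuteron states gives
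\begin{equation}
1/T_1=\tfrac{20}3D^2j_2+c_p^2j_1 .
\end{equation}

A coherence decays at the mean escape rate from its two levels, plus the dephasing rate due to $R_z$. Summing the entries of Table~\ref{tab:W} and adding the spin-rotation terms, we find
\begin{align}
\Gamma_{\rm str}={}&\big[\tfrac3{16}(\chi-2D)^2+\tfrac38\chi^2+\tfrac92D^2\big]j_2\nonumber\\
&+\big[\tfrac12c_p^2+c_d^2+\tfrac12(c_p+2c_d)^2\big]j_1,\\
\Gamma_{\rm cen}={}&\big[\tfrac38\chi^2+5D^2\big]j_2+\big[c_p^2+2c_d^2\big]j_1 .
\end{align}
Relative to those in $1/T_1$, the coefficients of $j_2$ and $j_1$ are 2.38 and 1.38 for the stretched pair, and 2.19 and 1.05 for the central line. For any mixture of fast processes, therefore,
\begin{equation}
\Gamma\le2.4/T_1 .
\end{equation}

This rate adds to those of Sec.~\ref{sec:times}. The measured $T_1$ may be used in it, because other relaxation channels only shorten $T_1$. Fast motion could produce the plateau only if $T_1\lesssim0.7$~s. In the plateau regime, however, Ref.~\cite{RW} finds $T_1$ too long for routine data taking, and still limited by impurities.

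\section{Conclusions and future work}

Lattice motion dephases a protected coherence only at second order in the residual couplings, and the two theorems make this statement hold at long times without assuming a correlation time. For HD with $\sigma\le2\times10^{-4}$, slow motion allows hundreds of seconds at 1.4~T. With shielding variations up to $10^{-8}$, a lower field allows a $T_2^*$ of several seconds, provided $T_1$ is much longer than this and the applied field is sufficiently uniform.

The theorems are exact for the stated models. The numerical values rest on the two-step description and on the assumed $\sigma$ and $\epsilon$, and they await experimental test. We have also not identified the cause of the plateau, but the bounds leave two possibilities that can be distinguished.

The first is that the observed decay belongs to the unprotected outer lines. A slowly fluctuating residual coupling of a few hertz is enough to dephase them in 0.3~s. The central line should then far outlive them, and a fit with a free constant offset could absorb its signal. Recording the three lines separately would test this.

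The second is that the noise is magnetic. All three lines should then decay together. Shielding noise would weaken as the field is lowered. Noise from impurities or from the apparatus would call for better purity, better stability, or driving of the environmental spins \cite{nima}.

Neither theorem is specific to HD, and neither requires the molecule to rotate. For a molecule with anisotropic couplings of order $D$, the stretched coherence has a time scale of order $\gamma B/(D\sigma)^2$, where an ordinary line has $1/(D\sigma)$. Heavy molecules with hindered rotation may therefore remain useful for symmetry tests. Their larger shielding anisotropy would have to be balanced against this gain as in Eq.~(\ref{eq:best}).

\end{document}
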